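\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\CS}{\mathrm{CS}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}

\title{$SU(2)$--abelian graph manifolds, L--spaces and taut foliations}
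\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph manifold rational homology sphere is an L--space whenever all the
$SU(2)$--representations of its fundamental group are abelian. This confirms a conjecture of
X.~Zhang for all graph manifolds. We show that the flat connections on such a manifold are
degenerate in at most one complex direction, and that a degeneracy of this size can be perturbed
away without creating irreducible critical points. The second fact also applies to rational
homology spheres of Heegaard genus two.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This note compares several senses in which a rational homology 3--sphere $M$ can be small. One is
group theoretical: $M$ is called {\it $SU(2)$--abelian} if every homomorphism
$\pi_1(M)\to SU(2)$ has abelian image. Another comes from Floer theory: $M$ is an {\it L--space}
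if its Heegaard Floer homology $\widehat{HF}(M)$ has the least possible dimension $|H_1(M,\bZ)|$,
and an {\it instanton L--space} if the same holds for the framed instanton homology
$I^\#(M;\bC)$. A third one is the absence of coorientable taut foliations. The first
property is expected to imply the others.

\begin{conjecture}[Zhang \cite{Z}]\label{conj}
An $SU(2)$--abelian rational homology sphere is an L--space.
\end{conjecture}

The $SU(2)$--abelian Seifert manifolds were listed by Sivek and Zentner \cite{SZ}. Bascap\`e
\cite{Ba} classified the $SU(2)$--abelian unions of two Seifert pieces, each fibered over the disc
with two singular fibers, and he verified the conjecture for them.

The general results known so far require a non--degeneracy assumption. Set $\bT=\bR/\bZ$. For a
character $\psi:\pi_1(M)\to\bT$ let $\bC_\psi$ be the local system with monodromy
$e^{2\pi i\psi}$, and define
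$$h(\chi):=\dim_\bC H^1(M,\bC_{2\chi}),\qquad h(M):=\max_{\chi:\pi_1(M)\to\bT}h(\chi).$$
The reducible flat connection with holonomy $\chi$ is a non--degenerate critical point of the
Chern--Simons functional exactly when $h(\chi)=0$. The condition $h(M)=0$ is known as the `cyclic
finiteness' of $\pi_1(M)$. Baldwin and Sivek proved the following.

\begin{theorem}[{\cite[Theorem 4.6]{BS1}, \cite[\S 4]{BS2}}]\label{th:BS}
An $SU(2)$--abelian rational homology sphere with $h(M)=0$ is an instanton L--space, and it has no
coorientable taut foliation.
\end{theorem}

For graph manifolds one can pass from foliations to Heegaard Floer homology, thanks to Boyer and
Clay \cite{BC} and to Hanselman, J.~Rasmussen, S.~D.~Rasmussen and Watson.

\begin{theorem}[\cite{HRRW}]\label{th:HRRW}
A closed, orientable, irreducible graph manifold which is not an L--space has a coorientable taut
$C^0$ foliation.
\end{theorem}

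So for graph manifolds the difficulty of the conjecture lies in the degenerate reducible
connections. These do occur, already for Seifert manifolds \cite[\S 6]{SZ}, and also outside the
families classified in \cite{SZ,Ba}, see Example \ref{ex}. An arbitrary small perturbation may
create irreducible critical points near them, and then the proof of Theorem \ref{th:BS} breaks down.

Our main result settles the conjecture for all graph manifolds.

\begin{theorem}\label{th:main}
Let $M$ be a graph manifold and a rational homology sphere. If $M$ is $SU(2)$--abelian, then it is
both an L--space and an instanton L--space.
\end{theorem}

It follows from two independent statements. The first is combinatorial.

\begin{theorem}\label{th:comb}
An $SU(2)$--abelian graph manifold rational homology sphere has $h(M)\leq 1$.
\end{theorem}

The second extends Theorem \ref{th:BS}, and it is not restricted to graph manifolds.

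\begin{theorem}\label{th:gauge}
An $SU(2)$--abelian rational homology sphere with $h(M)\leq 1$ is an instanton L--space, and it
has no coorientable taut $C^0$ foliation.
\end{theorem}

We do not know whether the bound of Theorem \ref{th:comb} survives in the presence of hyperbolic
pieces, and Conjecture \ref{conj} remains open in that generality.

The proofs rest on the following ingredients.

(A) The cutting method by which N\'emethi \cite{N} showed that links of non--rational
singularities are not L--spaces. He cuts a plumbing graph along an edge and uses the rational
longitude of one side as filling slope. That side is then handled by its abelianization alone, and
the problem is reduced to a graph with one `bad vertex'. We do the same with $SU(2)$ in place of a
left--orderable group: every branch hanging off a given vertex, or off a given path, is replaced by
its longitudinal relation. (Longitudinal fillings along a single torus appear in \cite{Ba} too.)

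(B) The triangle inequalities in $SU(2)$, used as in the Seifert case \cite{SZ}. They show that
$h(\chi)$ is carried by vertices of Euclidean type $(3,3,3)$ or $(2,4,4)$, which play the role of
the bad vertices. The main point of Theorem \ref{th:comb} is that a character has at most one such
vertex.

(C) The $U(1)$--equivariant finite dimensional model near a reducible connection, familiar from the
study of bifurcations, see e.g.\ Herald \cite{He}. If $h(\chi)=1$, the model is a function of one
real variable. We show that a perturbation of suitable sign creates no new critical point.

(D) The non--vanishing theorem of Kronheimer and Mrowka \cite{KM1} and the dimension count from
Donaldson's connected sum theorem \cite{D1}, combined as in \cite{BS2}.

\begin{para}{\bf Applications.}
By \cite{N}, a normal surface singularity is rational exactly when its link is an L--space. Hence
Theorem \ref{th:main} has the following immediate consequence. It was obtained in \cite{ABDS} for
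almost rational graphs, assuming that the universal abelian cover is a rational homology sphere.
\end{para}

\begin{corollary}\label{cor:sing}
If the link of a non--rational normal surface singularity is a rational homology sphere, then its
fundamental group has an irreducible $SU(2)$--representation.
\end{corollary}

Theorem \ref{th:gauge} applies to hyperbolic manifolds as well. The next two statements are proved
in \ref{pf:cor}.

\begin{corollary}\label{cor:two}
Let $M$ be an $SU(2)$--abelian rational homology sphere whose fundamental group is generated by two
elements. Then $M$ is an instanton L--space without coorientable taut foliations. If $M$ has
Heegaard genus two, then $\pi_1(M)$ is not left--orderable.
\end{corollary}

\begin{corollary}\label{cor:knot}
Let $K\subset S^3$ be a non--trivial knot. Assume that $K$ has tunnel number one, or that no root
of unity is a multiple root of its Alexander polynomial. If $S^3_r(K)$ is $SU(2)$--abelian for some
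rational $r>0$, then $K$ is fibered and strongly quasipositive, and $r\geq 2g(K)-1$.
\end{corollary}

\begin{example}\label{ex} {\bf (A degenerate family)}
Fix $l\geq 1$ and consider the tree with two adjacent nodes $u$ and $v$, decorated by $1$ and $0$
respectively. Attach to $v$ two leaves decorated by $3$ and $-3$. Attach to $u$ one leaf decorated
by $4$, $l$ leaves decorated by $2$, and $l$ leaves decorated by $-2$. The plumbed manifold is an
$SU(2)$--abelian rational homology sphere with $h(M)=1$, see \ref{pf:ex}. It is toroidal, and one
of its Seifert pieces has $2l+1$ singular fibers. So it is covered neither by Theorem \ref{th:BS}
nor by \cite{SZ,Ba}.
\end{example}

\section{Preliminaries}\label{s:prel}

\subsection{Graphs and their representations.}

We view $SU(2)$ as the group of unit quaternions, and for $t\in\bT$ we put
$\ee(t)=\cos 2\pi t+\qi\sin 2\pi t$. Every element is conjugate to $\ee(a)$ for a unique
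$a\in[0,\frac12]$, called its {\it angle}. The traceless elements are those of angle $\frac14$.

A {\it representation}, a {\it character} or a {\it real character} of a manifold is a homomorphism
from its fundamental group to $SU(2)$, $\bT$ or $\bR$ respectively. A character $\chi$ is also
regarded as the representation $\ee\circ\chi$. Accordingly, we call $0,\frac12\in\bT$
{\it central}, and a character is central if all its values are.

Any graph manifold rational homology sphere, prime or not, is obtained by plumbing along a tree
$\Gamma$ of spheres with integer decorations $e_v$ \cite{Ne}. We assume neither definiteness nor
minimality. The group $\pi_1(M)$ has one generator $g_v$ for each vertex, with relations \cite{Mu}
\begin{equation}\label{eq:pres}
[g_v,g_w]=1\ \ \mbox{for each edge $vw$},\qquad
g_v^{e_v}\prod_{w\sim v}g_w=1\ \ \mbox{for each vertex $v$}.
\end{equation}
The neighbours $w\sim v$ may be ordered arbitrarily. For a character $x$ we write $x_v=x(g_v)$.

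\begin{lemma}\label{lem:tri}
Let $X_1,X_2$ run over the elements with given angles $a_1,a_2\in(0,\frac12)$.

(a) The angle of $X_1X_2$ runs over the interval
$[\,|a_1-a_2|,\ \min\{a_1+a_2,\,1-a_1-a_2\}\,]$. It is an endpoint exactly when $X_1$ and $X_2$
commute.

(b) Let $a_3$ be a third angle, and assume that $\sum_{i=1}^3|a_i-\frac14|\leq\frac14$. Then both
equations $X_1X_2X_3=\pm1$ have solutions with angles $a_1,a_2,a_3$. If the inequality is strict,
no two of the $X_i$ commute.
\end{lemma}
\begin{proof}
If the axes of $X_1$ and $X_2$ meet at angle $\vartheta$, then the real part of $X_1X_2$ is
$\cos2\pi a_1\cos2\pi a_2-\sin2\pi a_1\sin2\pi a_2\cos\vartheta$. This gives (a). The interval
contains $[d,\frac12-d]$, where $d=|a_1-\frac14|+|a_2-\frac14|$. This gives (b).
\end{proof}

\subsection{Cutting $M$ along the edges.}\label{ss:cut}

An edge $vw$ determines a torus $T_{vw}\subset M$, with basis $g_v,g_w$. The side of this torus which
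corresponds to $w$ is the {\it branch} $M_{vw}$. Since $\Gamma$ is a tree, representations of
pieces of $M$ which agree on the separating tori glue together.

The kernel of $H_1(T_{vw},\bZ)\to H_1(M_{vw},\bZ)$ is infinite cyclic. We write its generator, a
multiple of the rational longitude, as $n_{vw}g_w+\beta_{vw}g_v$ with $n_{vw}\geq0$. As $\bT$ is
divisible, a pair of values $(x_v,x_w)$ extends to a character of $M_{vw}$ if and only if
\begin{equation}\label{eq:long}
n_{vw}x_w+\beta_{vw}x_v=0.
\end{equation}
The same holds for homomorphisms to $\bR$ or $\bC$.

For the rest of \ref{ss:cut} assume that $M$ is $SU(2)$--abelian. The first lemma is the usual
bending argument, cf.\ \cite[\S 3]{Ba}.

\begin{lemma}\label{lem:bend}
A character of $M$ which is central on $T_{vw}$ is central on $M_{vw}$ or on $M_{wv}$.
\end{lemma}
\begin{proof}
Otherwise conjugate its restriction to one side into a different maximal torus. The result is a
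non--abelian representation.
\end{proof}

Next we cut along all the edges at a vertex $v$. Fix a central $\epsilon\in\bT$, abbreviate
$n_w=n_{vw}$ and $\beta_w=\beta_{vw}$, and set $S_w=\{t\in\bT: n_wt+\beta_w\epsilon=0\}$. We call the
neighbour $w$ {\it active} if $S_w$ contains a non--central element. The next lemma adapts the
Seifert case \cite{SZ} to pairs $(n_w,\beta_w)$ which need not be coprime.

\begin{lemma}\label{lem:vertex}
Assume that all the sets $S_w$ are non--empty and that at least three neighbours are active. Then
exactly three are active, and one of the following holds for them:

\ (i) the numbers $n_w$ are $(3,3,3)$;

(ii) the numbers $n_w$ are $(2,4,4)$, the numbers $\beta_w$ are odd, and $\epsilon=\frac12$.
\end{lemma}
\begin{proof}
Suppose that each $X_w$ is conjugate to an element of $\ee(S_w)$, and that
$\prod_w X_w=\ee(\epsilon)^{-e_v}$, which is $\pm1$. By (\ref{eq:long}) there is a representation
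of $M$ with $g_v\mapsto\ee(\epsilon)$ and $g_w\mapsto X_w$. Hence the $X_w$ commute. The inactive
neighbours affect only the sign of the product.

At most two neighbours have $4\,|\,n_w$. Indeed, for three such neighbours the same construction
with $\epsilon=0$ would allow the elements $\qi,\qj,-\qk$, the other $X_w$ being $1$.

For active $w$ let $d_w$ be the distance of $S_w$ from $\frac14$. If $n_w=0$ then $S_w=\bT$.
Otherwise $S_w$ is $\frac1{n_w}\bZ$ or $\frac1{2n_w}+\frac1{n_w}\bZ$. Therefore $d_w=0$ for
$n_w\in\{0,2\}$, $d_w=\frac1{4n_w}$ for odd $n_w\geq3$, and $d_w\in\{0,\frac1{2n_w}\}$ for even
$n_w\geq4$. So $d_w\leq\frac1{12}$, except when $n_w=4$, $\beta_w$ is odd and $\epsilon=\frac12$.
In this {\it exceptional} case $d_w=\frac18$. At most two neighbours are exceptional.

If at least four neighbours are active, set aside two active ones which are not exceptional. By
repeated use of Lemma \ref{lem:tri}(b), the product over the other active neighbours can be made
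traceless. Since $\frac1{12}+\frac1{12}+0<\frac14$, the same lemma gives a non--commuting solution.
Hence exactly three are active.

If their numbers $n_w$ are all odd, then $\sum d_w<\frac14$ unless we are in case (i). If one $n_w$
is even, then the corresponding $X_w$ may be replaced by $-X_w$. Signs are then irrelevant, and we
may use the three angles $\frac14-d_w\in[\frac18,\frac14]$. By Lemma \ref{lem:tri}(a) they cannot
satisfy all the strict triangle inequalities, so they are $\frac14,\frac18,\frac18$. Thus two
neighbours are exceptional, and the third has $\frac14\in S_w$ and $4\nmid n_w$. This forces
$n_w\equiv2\pmod 4$ with $\beta_w$ odd. If $n_w\geq6$, the angles
$\frac14-\frac1{n_w},\frac18,\frac18$ give a non--commuting solution. Hence $n_w=2$.
\end{proof}

We say that $v$ is {\it Euclidean} for a character $\chi$ of $M$ if $\chi_v$ is central and
$\chi_w$ is non--central for at least three neighbours $w$. Lemma \ref{lem:vertex} applies with
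$\epsilon=\chi_v$. So there are exactly three such neighbours, and $v$ has type $(3,3,3)$ or
$(2,4,4)$. In the second case $\chi_v=\frac12$, and the three values $\chi_w$ have orders $4,8,8$
respectively.

\subsection{Holonomy perturbations.}\label{ss:hol}

For the material of this subsection see \cite[\S 5.5]{D2} and \cite[\S 3]{KM3}. Here $M$ is any
rational homology sphere, with a Riemannian metric.

Let $\CS$ be the Chern--Simons functional on the $SU(2)$--connections of class $L^2_3$. Its critical
points are the flat connections. A connection is {\it reducible} if its holonomy lies in a maximal
torus. Take immersions $q_1,\ldots,q_l:S^1\times D^2\to M$ which agree near $\{1\}\times D^2$, and a
bump form $\nu\geq0$ on $D^2$ of integral $1$. For $p\in D^2$, the holonomies along the loops
$q_i(\cdot,p)$ form an element $\Hol_p(A)\in SU(2)^l$. Any smooth function $\phi$ on $SU(2)^l$ which
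is invariant under simultaneous conjugation defines a gauge invariant {\it cylinder function}
$$f_\phi(A)=\int_{D^2}\phi(\Hol_p(A))\,\nu.$$
Its $L^2$--gradient is a smooth map with values in the $L^2_3$ one--forms. If $A_n$ is critical for
$\CS+t_nf_\phi$ and $t_n\to0$, then modulo gauge a subsequence converges to a flat connection.

A critical point $A$ is {\it non--degenerate} if the Hessian is injective on the slice
$\ker d_A^*$. If $A$ is flat with holonomy $\chi$, then the kernel of the Hessian of $\CS$ on the
slice is the space of harmonic forms
$$\cH\simeq H^1(M,\bR)\oplus H^1(M,\bC_{2\chi})\simeq\bC^{h(\chi)}.$$
The circle which stabilizes $A$ acts on it with weight two.

Finally, we recall the result which connects foliations with Donaldson's invariants $D_X^\omega$.

\begin{theorem}[{\cite[Proposition 15 and Corollary 7]{KM1}}]\label{th:KM}
If $M$ has a coorientable taut foliation, then there is a closed 4--manifold $X=X_1\cup_MX_2$ with
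$H_1(X,\bZ)=0$ and $b^+(X_1),b^+(X_2)>0$, such that $D_X^\omega\neq0$ for every
$\omega\in H^2(X,\bZ)$.
\end{theorem}

The foliation enters the proof only through the Eliashberg--Thurston approximation by contact
structures. This was extended to $C^0$ foliations by Bowden \cite{Bo} and by Kazez and Roberts
\cite{KR}, so the theorem holds for them as well.

\section{Proofs}\label{s:proofs}

\begin{para}\label{pf:comb}{\bf Proof of Theorem \ref{th:comb}.}
Fix a character $\chi$ of $M$ and put $\psi=2\chi$. If $\psi=0$, or if $\Gamma$ has no edges, then
$h(\chi)=0$, so we exclude these cases. Call an edge {\it live} if $\psi$ is non--zero at one of its
ends at least. If an edge is not live, then $\psi$ vanishes on one of its sides by Lemma
\ref{lem:bend}. Hence the live edges form a connected subtree $\Gamma_0$. The theorem follows from
the next two statements.
\end{para}

\begin{lemma}\label{lem:count}
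$h(\chi)$ is at most the number of Euclidean vertices of $\chi$.
\end{lemma}
\begin{proof}
A cocycle with values in $\bC_\psi$ is the same as an affine action of $\pi_1(M)$ on $\bC$ with
linear part $e^{2\pi i\psi}$. For a live edge $e=vw$, the commuting maps $g_v$ and $g_w$ have a
unique common fixed point $p_e$. It depends linearly on the cocycle.

Let $v$ be a vertex of $\Gamma_0$. If $\psi_v\neq0$, then all the edges at $v$ are live, and their
points $p_e$ coincide.

Assume that $\psi_v=0$. Then $g_v$ is a translation with a fixed point, so it acts trivially. By
(\ref{eq:pres}) at least two edges at $v$ are live, and they lead to neighbours which are active for
$\epsilon=\chi_v$. Suppose that the edge $vw$ is not live. Then $n_{vw}\neq0$, since otherwise $w$
would be a further active neighbour, of a kind excluded by Lemma \ref{lem:vertex}. On $M_{vw}$ the
character $\psi$ vanishes, so there the cocycle is a homomorphism to $\bC$. It vanishes on $g_v$,
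hence on $g_w$ by (\ref{eq:long}). Thus it extends by zero to $M$, and since $b_1(M)=0$, the whole
branch acts trivially.

The relation at $v$ now says that a product of two or three non--trivial rotations, with centers
$p_e$, is the identity. In the first case the two centers agree. In the second case $v$ is Euclidean,
and any two centers determine the third.

Consequently the cocycle is determined by the points $p_e$. If we move through $\Gamma_0$ starting
from one edge, each Euclidean vertex adds at most one parameter, and the other vertices add none. The
initial parameter is accounted for by the one--dimensional space of coboundaries.
\end{proof}

\begin{proposition}\label{prop:one}
$\chi$ has at most one Euclidean vertex.
\end{proposition}
\begin{proof}
Let $v_0,v_1,\ldots,v_r$ be the path joining two distinct Euclidean vertices. It lies in $\Gamma_0$,
so $\chi$ is non--central at $v_1$ and $v_{r-1}$. In particular $r\geq2$. We write $g_i$ and $x_i$
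for $g_{v_i}$ and $x_{v_i}$. Let
$$L_i=M_{v_iv_{i-1}}\qquad\mbox{and}\qquad R_i=M_{v_iv_{i+1}}$$
be the left and right branches at $v_i$. For $0<i<r$ let $P_i$ be the part of $M$ between them. Then
$$M=L_1\cup R_0=L_1\cup P_1\cup\cdots\cup P_{r-1}\cup R_{r-1}.$$
In each of the cases below we will reach a contradiction.

\vspace{2mm}

\noindent{\bf The two ends.} Both $n=n_{v_0v_1}$ and $n'=n_{v_rv_{r-1}}$ lie in $\{2,3,4\}$. We claim
that $n=n'=4$.

Suppose that $n=2$ or $n=3$. Then the other two active neighbours of $v_0$ have $n_w=4$, respectively
$n_w=3$. Give them the values $\frac1{n_w}$ and $-\frac1{n_w}$, and give the value $0$ to $v_0$ and to its
remaining neighbours. By (\ref{eq:long}) we get a character $\alpha$ of $M$ which is non--central on
$L_1$ and zero on $R_0$.

It follows that every character $\zeta$ of $M$ which is central on $\partial R_0$ is central on $R_0$.
Otherwise $\zeta$ or $\zeta+\alpha$ would contradict Lemma \ref{lem:bend}. But there is a $\zeta$ which
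violates this. If $n'\neq4$, take the analogue of $\alpha$ at $v_r$. If $n'=4$, take $\zeta=n\chi$: it
is central on $\partial R_0$ by (\ref{eq:long}), while $\chi_{r-1}$ has order $8$. Hence $n=4$, and by
symmetry $n'=4$.

So both ends have type $(2,4,4)$. After replacing $\chi$ by an odd multiple, we may assume that its
order is a power of $2$. We have
$$\psi_0=\psi_r=0,\qquad \psi_1,\psi_{r-1}\in\{\pm\tfrac14\}.$$
We record two facts. They have mirror images at the other end.

\vspace{1mm}

(a) The boundary values of the characters of $R_0$ form the circle $4x_1+\beta x_0=0$, where
$\beta=\beta_{v_0v_1}$ is odd. In particular, if $x_0$ and $x_1$ are central, then $x_0=0$.

(b) $L_1$ has a non--abelian representation with $g_0\mapsto-1$ which sends $g_1$ to any prescribed
traceless element. This follows from Lemma \ref{lem:tri}(b), applied at $v_0$ to the angles
$\frac14,\frac14,\frac18$.

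\vspace{2mm}

\noindent{\bf The recurrence along the path.} For $0<i<r$, order the neighbours of $v_i$ so that
$v_{i-1},v_{i+1}$ come first. Then $P_i$ is the union of two pieces. One is the product of a pair of
pants with a circle, and its group is generated by $g_{i-1},g_{i+1}$ and the fiber $g_i$. The other
has a single boundary torus, with basis $g_{i-1}g_{i+1}$ and $g_i$. Let $(m_i,c_i)$ be the
coefficients of the longitudinal relation (\ref{eq:long}) of this second piece. Then a triple
$(x_{i-1},x_i,x_{i+1})$ extends to a character, or to a real character, of $P_i$ if and only if
\begin{equation}\label{eq:rec}
m_i(x_{i-1}+x_{i+1})+c_ix_i=0.
\end{equation}
The same decomposition gives the following.

\vspace{1mm}

(c) Let $\epsilon$ be central and let $m_iy+c_i\epsilon=0$. Send $g_i$ to $\ee(\epsilon)$, and send
$g_{i-1},g_{i+1}$ to any two elements whose product is conjugate to $\ee(y)$. This assignment extends
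to a representation of $P_i$.

\vspace{1mm}

Call $i$ {\it mild} if $m_i$ is odd, or if $m_i\equiv2\pmod4$ and $c_i$ is even. Then $c_i/m_i$ has odd
denominator, so it acts on the subgroup $\bT_2\subset\bT$ of elements whose order is a power of $2$.
In $\bT_2$ the equation
\begin{equation}\label{eq:rec2}
x_{i-1}+x_{i+1}+(c_i/m_i)\,x_i=0
\end{equation}
implies (\ref{eq:rec}). Moreover, since $\chi$ satisfies (\ref{eq:rec}) and $4\nmid m_i$, the
character $\psi=2\chi$ satisfies (\ref{eq:rec2}).

Let $j$ be the first index which is not mild, and put $j=r$ if there is none. Consider the sequences
$(x_0,\ldots,x_j)$ in $\bT_2$ which satisfy (\ref{eq:rec2}) for $0<i<j$. Any two consecutive terms can
be prescribed, and they determine the sequence. In particular there are four such sequences with
central terms.

Let $\xi$ be the one which ends with $(\frac12,0)$. It extends to a character of $R_0$. Indeed, if
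$j<r$ then $m_j$ is even and we continue by zero, and if $j=r$ we use $2\psi$ on $R_{r-1}$. By (a),
$\xi_0=0$. So $\xi$ starts with $(0,\frac12)$, and it agrees with $2\psi$ up to the index $j$.
Therefore
\begin{equation}\label{eq:psi}
\psi_{j-1}=\pm\tfrac14,\qquad\psi_j\ \mbox{is central}.
\end{equation}
Let $\eta$ be the sequence which starts with $(\frac12,0)$. It is neither $0$ nor $\xi$, hence
$\eta_j=\frac12$. The sequence $\psi+\eta$ starts with $(\frac12,\pm\frac14)$, and it defines characters
of $P_1,\ldots,P_{j-1}$. We glue them to the representation from (b) and obtain:

\vspace{1mm}

(d) $L_j$ has a non--abelian representation $\sigma$ such that $\sigma(g_j)=-\ee(\psi_j)$ and
$\sigma(g_{j-1})$ is traceless.

\vspace{2mm}

\noindent{\bf Case 1.} {\it All the indices are mild.} Then $j=r$ and $\sigma(g_r)=-1$. By the mirror
image of (b), $\sigma$ extends over $R_{r-1}$. This is a non--abelian representation of $M$.

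\vspace{2mm}

\noindent{\bf Case 2.} {\it Some $m_i$ is zero.} Let $p$ be the first and $q$ the last such index.
Put $\theta_{p-1}=1$ and $\theta_i=0$ for $i\geq p$, and solve (\ref{eq:rec}) over $\bR$ towards the
left. This gives a real character $\theta$ of $R_0$ with $(\theta_0,\theta_1)\neq(0,0)$. Modulo $\bZ$,
the boundary values of its real multiples fill the circle from (a). So one of them agrees with $\chi$
on $\partial R_0$. Gluing it to $\chi|_{L_1}$, we get a non--central character of $L_p$ which vanishes
on $g_p$. In the same way, $R_q$ has a non--central character which vanishes on $g_q$.

Realize these two characters in different maximal tori, and send $g_p,\ldots,g_q$ to $1$. Since
$m_p=m_q=0$, this extends over $P_p,\ldots,P_q$ by (c). Again we get a non--abelian representation
of $M$.

\vspace{2mm}

\noindent{\bf Case 3.} {\it All $m_i$ are non--zero, and $j<r$.} Put $\epsilon=0$ if $4\,|\,m_j$, and
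$\epsilon=\frac12$ otherwise. Since $j$ is not mild, $m_j\cdot\frac14+c_j\epsilon=0$ in $\bT$.

Suppose that we have representations of $L_j$ and $R_j$, both with $g_j\mapsto\ee(\epsilon)$, and that
the image of $g_{j-1}$ is traceless. Conjugate them separately so that
\begin{equation}\label{eq:orth}
g_{j-1}\mapsto\qi,\qquad g_{j+1}\mapsto\cos\vartheta+\qj\sin\vartheta
\end{equation}
for some $\vartheta$. The product of these two elements is traceless. Hence, by (c), the two
representations extend over $P_j$ to a representation of $M$.

The character $\psi$ is non--central on both $L_{j+1}$ and $R_j$. So $\psi_{j+1}$ is non--central, by
(\ref{eq:psi}) and Lemma \ref{lem:bend}. If $\psi_j=\epsilon$, then the construction above, applied to
the restrictions of $\psi$, makes $g_{j-1}$ and $g_{j+1}$ non--commuting. Hence $\psi_j\neq\epsilon$,
that is, $\sigma(g_j)=\ee(\epsilon)$. Now apply the construction to $\sigma$. It shows that $R_j$ has no
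representation at all with $g_j\mapsto\ee(\epsilon)$. In view of the trivial representation,
$\epsilon=\frac12$. Since $\vartheta$ is arbitrary in (\ref{eq:orth}), we have proved:

\vspace{1mm}

(e) $R_j$ has no representation with $g_j\mapsto-1$, so $n_{v_jv_{j+1}}=0$ by (\ref{eq:long}). On the
other hand, $L_{j+1}$ has a representation with $g_j\mapsto-1$ and any prescribed image of $g_{j+1}$.

\vspace{1mm}

Let $k\geq j$ be the last index which is not mild. By symmetry:

\vspace{1mm}

(e$'$) $n_{v_kv_{k-1}}=0$, and $R_{k-1}$ has a representation with $g_k\mapsto-1$ and any prescribed
image of $g_{k-1}$.

\vspace{1mm}

If $k=j$, then (e$'$) contradicts (e), because $R_j\subset R_{j-1}$. So let $k>j$. By (e), $R_j$ has a
real character $\theta$ with $\theta_j=0$ and $\theta_{j+1}=1$. As all $m_i$ are non--zero,
$(\theta_{k-1},\theta_k)\neq(0,0)$. If $\theta_k=0$, then $\theta|_{R_{k-1}}$ extends over $L_k$ by
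(e$'$), which contradicts $b_1(M)=0$. Hence $\theta_k\neq0$.

Take a real solution $(x_j,\ldots,x_k)$ of the equations (\ref{eq:rec}), $j<i<k$, with $x_j=\frac12$.
By adding a multiple of $\theta$ we arrange that $x_k=\frac12$ too. Modulo $\bZ$, this solution defines
characters of the pieces $P_i$, $j<i<k$, and by (e$'$) they extend to a representation of $R_j$. It
sends $g_j$ to $-1$, which contradicts (e).
\end{proof}

\begin{para}{\bf The perturbation.}
From now on, until the end of \ref{pf:gauge}, $M$ is any $SU(2)$--abelian rational homology sphere with
$h(M)\leq1$. It has finitely many gauge classes of flat connections, and all of them are reducible.
\end{para}

\begin{proposition}\label{prop:pert}
There is a cylinder function $f$, supported outside a ball, such that:

\ (i) the gradient of $f$ vanishes at every reducible connection;

(ii) the critical points of $\CS+f$ are exactly the flat connections, and all of them are
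non--degenerate.
\end{proposition}
\begin{proof}
Choose thin solid tori $q_i$ whose cores $\gamma_1,\ldots,\gamma_l$ generate $\pi_1(M)$. Set
$$\kappa(U_1,\ldots,U_l)=\sum_{i<j}\big(2-\tr[U_i,U_j]\big)\geq0.$$
Both $\kappa$ and $d\kappa$ vanish on commuting tuples. Hence, for any invariant function $\phi$, the
gradient of $f_{\phi\kappa}$ vanishes at the reducible connections.

Let $A$ be flat, with holonomy $\chi$ and $h(\chi)=1$, so that $\cH\simeq\bC$. We claim that the
Hessian of $f_\kappa$ at $A$ is positive on $\cH$. For $z\in\cH$, the first variation of $\Hol_p$ in
the direction $z$ is given by a cocycle $\zeta:\pi_1(M)\to\bC_{2\chi}$ which represents $z$. Since
$\Hol_p(A)$ is a minimum point of $\kappa$, the second variation of $\kappa\circ\Hol_p$ depends only
on $\zeta$. It is a positive multiple of $\sum_{i<j}|\zeta([\gamma_i,\gamma_j])|^2$. If this sum is
zero, then the affine action defined by $\zeta$ is abelian. As it contains a non--trivial rotation, it
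has a fixed point, and so $z=0$. This proves the claim.

Near $A$, the critical points of $\CS+tf_\kappa$ are, up to gauge, those of its restriction to the
slice $A+(\cH\oplus\cH^\perp)$. For small $t$ and $z\in\cH$, the implicit function theorem gives a
unique small $y(t,z)\in\cH^\perp$ such that the $\cH^\perp$--component of the gradient vanishes at
$A+z+y(t,z)$. The map $y$ is smooth and equivariant, $y(t,0)=0$, and $y(0,z)=O(|z|^2)$. The critical
points near $A$ correspond to those of
$$F_t(z)=(\CS+tf_\kappa)(A+z+y(t,z)),$$
and this correspondence preserves non--degeneracy.

The function $F_t$ is invariant under the rotations of $\bC$. So its restriction to the real axis is
even, and $\partial_sF_t(s)=s\,G(t,s)$ with $G$ smooth. By the definition of $y$ we have
$\partial_tF_t(z)=f_\kappa(A+z+y(t,z))$. Hence the claim above gives $\partial_tG(0,0)>0$. Fix a small
$\delta>0$ such that $\partial_tG>0$ for $|t|,|s|\leq\delta$.

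Since $M$ is $SU(2)$--abelian, $A$ is an isolated critical point of $\CS$ in its slice. So, after
decreasing $\delta$, the function $G(0,s)$ has no zero for $0<s\leq\delta$. Let $\tau_A=\pm1$ be its
sign there. For $0<t\leq\delta$ and $0\leq s\leq\delta$ we get
$$\tau_A\,G(\tau_At,s)>\tau_A\,G(0,s)\geq0.$$
Therefore, for all small $t>0$, the connection $A$ is a non--degenerate critical point of
$\CS+t\tau_Af_\kappa$, and it is the only critical point in a fixed neighbourhood in the slice.

If $h(\chi)=0$, the same conclusion holds with $\tau_A=1$ by the implicit function theorem.

The holonomies of the flat connections form finitely many disjoint conjugation orbits in $SU(2)^l$.
Choose a smooth invariant $\phi$ which equals $\tau_A$ near the orbit of each $A$. Then
$f_{\phi\kappa}=\tau_Af_\kappa$ near $A$. For small $t>0$, the compactness statement of \ref{ss:hol}
shows that every critical point of $\CS+tf_{\phi\kappa}$ lies, up to gauge, in one of the
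neighbourhoods above. So we can take $f=tf_{\phi\kappa}$.
\end{proof}

\begin{para}\label{pf:gauge}{\bf Proof of Theorem \ref{th:gauge}.}
We run the arguments behind Theorem \ref{th:BS} with $\CS+f$ in place of $\CS$.

\vspace{2mm}

\noindent{\bf Instanton homology.} The group $I^\#(M)$ is the Floer homology of $M\#T^3$, for a bundle
and a gauge group such that $T^3$ carries a single flat connection. This connection is irreducible and
non--degenerate \cite{KM3,Sc}. Form the connected sum in a ball which misses the solid tori, and perturb
by $f$.

A critical point is flat near the separating sphere. So it is glued from the connection on $T^3$ and a
critical point of $\CS+f$ on $M$. By Proposition \ref{prop:pert}, the critical set is therefore
${\rm Hom}(\pi_1(M),SU(2))$. It has one point for each central character, and one 2--sphere for each
pair $\pm\chi$ of non--central characters. Its total Betti number is $|H_1(M,\bZ)|$.

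This critical set is Morse--Bott. Indeed, an element of the kernel of the Hessian is $d_A$--closed near
the separating sphere, so modulo an infinitesimal gauge transformation it vanishes there. It then splits
into elements of the kernels on $M$ and on $T^3$. Both are infinitesimal gauge transformations, by
non--degeneracy. Hence the element is tangent to the space of gluing parameters.

As in the proof of \cite[Theorem 4.6]{BS1}, the Morse--Bott property gives
$\dim I^\#(M;\bC)\leq|H_1(M,\bZ)|$. Equality holds because the Euler characteristic of $I^\#(M)$ is
$|H_1(M,\bZ)|$ \cite{Sc}.

\vspace{2mm}

\noindent{\bf Foliations.} Suppose that $M$ has a coorientable taut foliation, and take $X$ from Theorem
\ref{th:KM}, so that $D_X^0\neq0$. Blow up each side once, and keep the notation $X=X_1\cup_MX_2$. Let
$E_i\subset X_i$ be the exceptional spheres, and let $\omega$ be dual to $E_1+E_2$. By the blow--up
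formula \cite{FS}, $D_X^\omega\neq0$. We have $H_2(X,\bQ)=H_2(X_1,\bQ)\oplus H_2(X_2,\bQ)$. So there are
monomials $z_i$, in surfaces (of degree $2$) and points (of degree $4$) of $X_i$, with
$D_X^\omega(z_1z_2)\neq0$. The corresponding moduli space has dimension $\deg z_1+\deg z_2$.

We stretch $X$ along $M$, and on the neck we perturb the anti--self--duality equation by the gradient of
$f$, as in \cite{KM2}. This does not change the invariant. Let $X_i^+$ be $X_i$ with a cylindrical end.
For the standard transversality, compactness and index results used below see
\cite[Chapters 3--5]{D2} and \cite[\S 3]{KM3}.

By Proposition \ref{prop:pert}(i), a reducible solution on $X_i^+$ solves the unperturbed equation. It
gives an anti--self--dual $L^2$ harmonic form whose class is integral and odd on $E_i$. Since
$b^+(X_i)>0$, there is no such form for a generic metric.

Next we add small generic holonomy perturbations, on $M$ away from the critical points and on collars in
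the $X_i$. They make all irreducible solutions on $\bR\times M$ and on $X_i^+$ regular. By compactness,
if they are small enough, they create no new critical points, and no reducible solutions on $X_i^+$ in the
bounded range of energies that concerns us.

Every reducible trajectory on $\bR\times M$ is constant. Indeed, it preserves a splitting
$\Lambda\oplus\Lambda^{-1}$. Since $b_1(M)=0$, the line bundle $\Lambda$ has only one flat connection up
to gauge, and its gauge group is connected. So the functional takes the same value at the two ends.

As $D_X^\omega(z_1z_2)\neq0$, for arbitrarily long necks there are solutions which satisfy generic
constraints representing $z_1$ and $z_2$. A subsequence converges to a broken solution. It consists of
irreducible solutions $A_i$ on $X_i^+$, a possibly empty chain of irreducible trajectories $B_a$, and
$N\geq0$ bubbles. The pieces meet in a non--empty sequence of critical points $\rho_b$. The additivity of
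the index gives
\begin{equation}\label{eq:index}
\deg z_1+\deg z_2=\ind A_1+\ind A_2+\sum_a\ind B_a+\sum_b\dim{\rm Stab}(\rho_b)+8N.
\end{equation}
By regularity $\ind B_a\geq0$. The surfaces and points are in general position, so one bubble removes
constraints of total degree at most $4$. The remaining constraints hold for $A_1$ and $A_2$, hence
$$\ind A_1+\ind A_2\geq\deg z_1+\deg z_2-4N.$$
Finally, every $\rho_b$ is reducible by Proposition \ref{prop:pert}(ii), so its stabilizer has positive
dimension. Thus (\ref{eq:index}) yields $0\geq4N+1$, which is absurd. This completes the proof of Theorem
\ref{th:gauge}.
\end{para}

\begin{para}{\bf Proof of Theorem \ref{th:main}.}
By Theorems \ref{th:comb} and \ref{th:gauge}, $M$ is an instanton L--space. The fundamental group of each
prime summand is a quotient of $\pi_1(M)$. So the same theorems apply to the summands, and show that they
have no coorientable taut foliations. By Theorem \ref{th:HRRW} they are L--spaces, and hence so is their
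connected sum.
\end{para}

\begin{para}\label{pf:cor}{\bf Proof of Corollaries \ref{cor:two} and \ref{cor:knot}.}
Let $\psi\neq0$. If $\pi_1(M)$ has two generators, then the space of $\bC_\psi$--valued cocycles has
dimension at most two, and the coboundaries form a line. So $h(M)\leq1$, and Theorem \ref{th:gauge}
applies. By Li \cite{Li}, a closed, orientable, irreducible manifold of Heegaard genus two with
left--orderable group has a coorientable taut foliation. A reducible rational homology sphere of genus two
is a sum of lens spaces, so its group has torsion. This proves Corollary \ref{cor:two}.

Now let $M=S^3_r(K)$. If $K$ has tunnel number one, then $\pi_1(M)$ has two generators. In general,
$H^1(M,\bC_\psi)$ injects into the corresponding cohomology group of the knot exterior. For $\psi\neq0$ the
dimension of the latter is at most the multiplicity of $e^{2\pi i\psi(\mu)}$ as a root of the Alexander
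polynomial, where $\mu$ is the meridian. So under either assumption $h(M)\leq1$, and $M$ is an instanton
L--space. By \cite{BS3}, a non--trivial knot with an instanton L--space surgery of slope $r>0$ is fibered
and strongly quasipositive, and $r\geq2g(K)-1$.
\end{para}

\begin{para}\label{pf:ex}{\bf Proof of Example \ref{ex}.}
Denote the generators of the leaves by $a,b,c,s_1,\ldots,s_{2l}$. Besides the commutators, the relations are
$$a^{-3}=b^3=g_v,\quad g_uab=1,\quad c^4g_u=s_i^{\pm2}g_u=1,\quad g_ug_vc\,s_1\cdots s_{2l}=1,$$
where each sign occurs $l$ times. In rational homology they give first $g_u=0$ and then $g_v=0$. So
$b_1(M)=0$.

Consider a representation, and identify the generators with their images. If $g_u=-1$, then
$b^3=-a^{-3}$, which is impossible. If $g_u=1$, then the $s_i$ are central, and up to sign every generator
is a power of $a$.

Assume that $g_u$ is non--central. Then $g_v$, $c$ and the $s_i$ lie in its maximal torus. If $g_v$ is
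non--central, then $a$ and $b$ lie there too. If $g_v=\pm1$, then the fourth power of the last relation
gives $g_u^3=1$. So $g_u$, $g_va$ and $g_vb$ are cube roots of $1$ with product $1$, and they commute by
Lemma \ref{lem:tri}(a). Hence $M$ is $SU(2)$--abelian.

Finally, the substitution $g_v=1$, $c=g_u^{-1}$, $s_i=g_u^{\pm1}$ maps $\pi_1(M)$ onto the Euclidean
triangle group of type $(3,3,3)$. This group acts on $\bC$ without a global fixed point, and its linear
part $\psi$ has order $3$. Thus $H^1(M,\bC_\psi)\neq0$, and $\psi=2\chi$ for $\chi=-\psi$. Together with
Theorem \ref{th:comb}, this gives $h(M)=1$.
\end{para}

\end{document}
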